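\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}

\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sse}{\subseteq}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Submodular Secretaries under Arbitrary Constraints:\\ Tight Bounds and the Price of Submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The secretary problem is now known to admit constant competitive ratios on every matroid, for linear and for submodular objectives. Arbitrary downward-closed constraints are less well understood. On $n$ elements, the lower bound for linear objectives has stood at $\Omega(\log n/\log\log n)$ since the work of Babaioff, Immorlica and Kleinberg \emph{(SODA '07)}, while the best upper bound is $O(\log n)$.

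\medskip We determine the optimal ratio up to a constant factor, for every $n$ and every rank $r\ge2$. It is
\[
\Theta\left(\min\left\{r,\ \frac{\log n}{\log(2\log n/\log r)}\right\}\right)
\]
for linear objectives, for XOS objectives, and for submodular objectives that need be neither monotone nor non-negative. Thus neither of the earlier bounds is tight throughout: the ratio is $\Theta(\log n)$ at polynomial rank, and $\Theta(\log n/\log\log n)$ for $\log n\le r\le 2^{(\log n)^{0.99}}$. The algorithm samples exactly from a Gibbs distribution over feasible sets while making irrevocable decisions.

\medskip Although the worst-case ratios agree, submodular objectives cannot be reduced to linear ones constraint by constraint. We give a constraint on which linear objectives admit a constant ratio, but coverage objectives force a ratio of $\Omega(\log n)$. This gap is the largest possible.
\end{abstract}

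\section{Introduction}

We study the secretary problem in which the selected set must lie in an arbitrary downward-closed family, and its value is given by a submodular function. Gupta, Roth, Schoenebeck and Talwar~\cite{GRST10} and Bateni, Hajiaghayi and Zadimoghaddam~\cite{BHZ13} introduced submodular objectives to this model. For matroids, Gupta et al.\ matched the ratio then known for linear objectives, even without monotonicity. Their work suggests two questions. What is the best ratio when nothing is assumed about the constraint? And is a submodular objective always about as easy as a linear one?

We answer both. Let $n$ be the number of elements, let $r$ bound the size of a feasible set, and for $n\ge r\ge2$ put
\[
\rho(n,r):=\min\left\{r,\ \frac{\log n}{\log(2\log n/\log r)}\right\}.
\]
\begin{itemize}
\item We give an $O(\rho(n,r))$-competitive algorithm for every downward-closed constraint and every submodular or XOS objective (Theorem~\ref{thm:upper}). A submodular objective may be non-monotone and may take negative values. The algorithm learns both the objective and the constraint only on elements that have arrived.

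\item We show that every algorithm has ratio $\Omega(\rho(n,r))$, even for linear objectives (Theorem~\ref{thm:lower}). This holds when the constraint is known and the weights are independent draws from known distributions. In particular, the weighted downward-closed secretary problem has ratio $\Theta(\log n)$, which closes the gap left by~\cite{BIK07,Rub16,RS26}.
\end{itemize}
These bounds are worst-case over constraints. When the constraint is fixed, linear and submodular objectives can behave very differently.
\begin{itemize}
\item We give a constraint that has a $700$-competitive algorithm for all linear objectives, but on which every algorithm has ratio $\Omega(\log n)$ for weighted coverage functions (Theorem~\ref{thm:gap}). So the constant-loss reduction of Feldman and Zenklusen~\cite{FZ18} for matroids has no analogue for general constraints. By the first result, no constraint has a larger gap.
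\end{itemize}
Our results concern information and not computation. The algorithm of Theorem~\ref{thm:upper} may take exponential time, and the lower bounds hold for algorithms of unlimited power. No attempt has been made to optimize constant factors.

\subsection{Revenue Minus Cost}

One motivation in~\cite{GRST10} for dropping monotonicity is an objective such as the influence of a set of people minus the cost of recruiting them. Such an objective is submodular, but it can be negative. The constant-factor algorithms of~\cite{GRST10,BHZ13} assume that it is not.

Our results show exactly what this assumption is worth. For a monotone submodular revenue minus a known additive cost, subject only to choosing at most $r$ elements, the optimal ratio is $\Theta(\rho(n,r))$ (Corollary~\ref{cor:profit}). With no constraint at all it is $\Theta(\log n)$.

\subsection{Our Main Ideas}

The algorithm starts from a counting observation. A downward-closed family that contains a set of size $k$ has at least $2^k$ members, so a uniformly random member has expected size $\Omega(k/\log n)$. Section~\ref{sec:sampler} shows that such a member of a random half of the ground set can be drawn \emph{online}, with exactly the right distribution. We draw it among elements that were already rejected, and then replace these placeholders with new arrivals by steps that preserve the distribution.

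For general values we run this sampler once per value scale, largest scale first. Each run is biased towards sets that still extend to a valuable solution in a reference sample. A bias of strength $\beta$ limits the damage done by each accepted element to $(\ln n)/\beta$ times its value. It also lets the choices overfit the reference sample, but only by a factor $\rme^{O(\beta)}$. Since there are $O(\log r)$ scales, the ratio is $O((\ln n)/\beta+\rme^{O(\beta)}\log r)$, and the best $\beta$ gives $\rho(n,r)$.

The lower bound has $\Theta(\log r)$ levels of equal total value, with elements getting lighter from level to level. An error-correcting code ensures that taking even a small share of one level commits the algorithm to decisions about all heavier levels. The commitment is \emph{gradual}: it fixes only $d$ bits about each heavier element $d$ levels away. This is few enough bits to be encoded cheaply, and it still cuts the rate at which that level can be collected by a factor $2^d$. So the algorithm can work on only a constant number of levels at a time.

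For the separation we add feasible sets that are useless to a coverage objective. A linear objective either puts much weight on one of them, or has so few relevant elements that list recovery leaves only polynomially many relevant codewords. A sample then identifies a good one.

\subsection{Related Work}

\emph{Matroid Constraints.} The matroid secretary problem is due to Babaioff et al.~\cite{BIK07}. Singla~\cite{Sin26} gave a constant ratio, and the optimal ratio $\rme$ appears in~\cite{ABHHMS26}. With~\cite{FZ18}, this gives a constant ratio for non-negative submodular objectives. See~\cite{ABHM26} for recent constants. We do not improve these.

\medskip\emph{Arbitrary Constraints.} Babaioff et al.~\cite{BIK07} proved the $\Omega(\log n/\log\log n)$ lower bound, using many disjoint sets of rarely valuable elements. Our ``rows'' in Section~\ref{sec:lower} are their construction. Rubinstein~\cite{Rub16} gave ratio $O(\log n)$ for $0/1$ weights and $O(\log n\log r)$ for general weights. Rubinstein and Singla~\cite{RS17} gave polylogarithmic ratios for monotone subadditive objectives. More recently they removed the $\log r$ factor for general weights~\cite{RS26}. Two ideas that we use come from that work: large values should be settled first, and instances become hard when light choices constrain heavy ones, which they exploit for prophet inequalities and stochastic probing. What is new in our upper bound is its tight dependence on the rank, together with the class of objectives and the method.

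\medskip\emph{Techniques.} Our sampler adapts Singla's reversible updates~\cite{Sin26,ABHHMS26}, in which the processing of sample elements is interleaved with that of real arrivals. Selection rules whose output distribution does not depend on the order are also studied by Aminian, Niazadeh and Nuti~\cite{ANN26}. The biased distribution is the exponential mechanism of McSherry and Talwar~\cite{MT07}. Lemma~\ref{lem:count} is a one-sided form of the principle that privacy prevents overfitting~\cite{DFHPRR15}.

\subsection{Preliminaries}

We write $S+e$ for $S\cup\{e\}$ and $S-e$ for $S\setminus\{e\}$, and $\log$ is to base $2$. An instance consists of a ground set $\Omega$ of size $n$, a non-empty downward-closed family $\I\sse2^\Omega$ of \emph{feasible} sets, and a function $f:2^\Omega\to\mathbb R$ with $f(\emptyset)=0$. The \emph{rank} is the largest size of a feasible set. Elements that lie in no feasible set are \emph{loops}, and are always rejected.

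The elements arrive in uniformly random order, and each is irrevocably accepted or rejected on arrival. The algorithm knows $n$ and a bound $r$ on the rank, and may query $f$ and $\I$ on subsets of the arrived elements. It is \emph{$\alpha$-competitive} if its accepted set $A$ is always feasible and $\E[f(A)]\ge\OPT/\alpha$, where $\OPT=\max_{S\in\I}f(S)$. We may assume that elements have independent uniform arrival times in $[0,1]$, since the algorithm can generate and sort these times itself.

A function is \emph{submodular} if $f(S+e)-f(S)\ge f(T+e)-f(T)$ whenever $S\sse T$ and $e\notin T$. It is \emph{XOS} if it is a maximum of non-negative linear functions. Our algorithm needs only the following standard property.

\begin{proposition}\label{prop:prices}
Let $f$ be submodular or XOS, and let $O$ be an optimal set. There are prices $p_e\ge0$ for $e\in O$ with $p(O)=\OPT$ and $p(Y)\le f(Y)$ for all $Y\sse O$.
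\end{proposition}
\begin{proof}
If $f$ is XOS, use a linear function that attains the maximum at $O$. If $f$ is submodular, order $O$ and let $p_e$ be the marginal value of $e$ with respect to its predecessors. Then $p_e\ge f(O)-f(O-e)\ge0$ by submodularity and optimality. The prices telescope to $f(O)$, and submodularity gives $p(Y)\le f(Y)$.
\end{proof}

Let $M$ be the largest value of a feasible set of size at most one. Then $p_e\le M$, so $\OPT\le rM$.

\medskip\noindent\textbf{Known Algorithms.} Dynkin's algorithm~\cite{Dyn63}, applied to singleton values and accepting only positive ones, gets expected value at least $M/\rme$. In Section~\ref{sec:gap} we also use that every matroid has an $\rme$-competitive algorithm for non-negative linear objectives, which needs only the number of elements and queries on arrived elements~\cite[Theorem~1.1]{ABHHMS26}. We apply this only to partition matroids.

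\section{Sampling a Feasible Set Online}\label{sec:sampler}

This section gives the basic subroutine, and illustrates it on $0/1$ weights. Let $N$ be the set of elements that arrive in some time interval. Let $\varphi:2^N\to\mathbb R_{\ge0}$ be non-increasing under inclusion, with $\varphi(\emptyset)>0$, and suppose it can be evaluated on sets of arrived elements. For $S\sse N$ put $Z(S)=\sum_{C\sse S}\varphi(C)$. The \emph{Gibbs distribution on $S$} gives each $C\sse S$ probability $\varphi(C)/Z(S)$.

Split the interval into two equal halves. The \emph{offset} of an element is its arrival time minus the start of its half. The procedure is in Figure~\ref{fig:sampler}. It can be run online, because an element of the second half is processed at the moment it arrives.

\begin{figure}[ht]
\hrule\medskip
\begin{algorithmic}[1]
\STATE reject the elements of the first half, and \textbf{let} $S$ be the set of these elements
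\STATE draw $C$ from the Gibbs distribution on $S$
\FOR{each $e\in N$ in increasing order of offset}
\IF{$e\in C$}
\STATE remove $e$ from both $S$ and $C$
\ELSIF{$e\notin S$}
\STATE with probability $\frac{\varphi(C+e)}{\varphi(C)}\cdot\frac{Z(S)}{Z(S+e)}$, \textbf{accept} $e$ and add it to both $S$ and $C$
\ENDIF
\ENDFOR
\end{algorithmic}
\medskip\hrule
\caption{Online-Gibbs$(\varphi)$}\label{fig:sampler}
\end{figure}

\begin{lemma}[Sampler]\label{lem:sampler}
Condition on $N$ and $\varphi$. When Online-Gibbs ends, $C$ is exactly the set of accepted elements, $S$ is a uniformly random subset of $N$, and given $S$, the set $C$ has the Gibbs distribution on $S$.
\end{lemma}
\begin{proof}
Both fractions in the acceptance probability are at most $1$, and $\varphi(C)>0$ throughout. The status of an element changes only at its own step. So an element of the first half is never accepted and ends outside $C$, while an element of the second half ends in $C$ exactly when it is accepted.

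Let $\pi(S,C)=2^{-|N|}\varphi(C)/Z(S)$ for $C\sse S\sse N$. The half in which an element arrives is a fair coin independent of its offset. Hence, even after conditioning on all offsets, the initial pair has distribution $\pi$. The processing order is now fixed, so it suffices to check that the step for each fixed $e$ preserves $\pi$.

This step moves probability only between pairs $(S,C)$ with $e\notin S$ and the corresponding pairs $(S+e,C+e)$. The mass moved from the first to the second is
\[
\pi(S,C)\cdot\frac{\varphi(C+e)}{\varphi(C)}\cdot\frac{Z(S)}{Z(S+e)}=\pi(S+e,C+e),
\]
and this is also the mass moved back.
\end{proof}

\begin{lemma}\label{lem:entropy}
If $C$ is drawn from a distribution $G$ on subsets of $\Omega$, then $\E[\ln(1/G(C))]\le\E|C|\cdot\ln n+1$.
\end{lemma}
\begin{proof}
By Jensen's inequality, $\E[\ln(n^{-|C|}/G(C))]\le\ln\sum_{C\sse\Omega}n^{-|C|}=n\ln(1+1/n)\le1$.
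\end{proof}

For $0/1$ weights, take the whole time interval, and let $\varphi$ be the indicator of the feasible sets of weight-one elements. Then $Z(S)\ge2^{|O\cap S|}$ for an optimal set $O$ of such elements. The two lemmas give $\E|C|\cdot\ln n+1\ge(\ln2)\,\OPT/2$. Combined with Dynkin's algorithm, this recovers the $O(\log n)$ bound of~\cite{Rub16}.

\section{An Optimal Algorithm for Arbitrary Constraints}\label{sec:upper}

\begin{theorem}\label{thm:upper}
There is an $O(\rho(n,r))$-competitive secretary algorithm for every downward-closed constraint of rank at most $r$ and every submodular or XOS objective.
\end{theorem}

\subsection{The Algorithm}

Let $J=\lceil\log_4r\rceil$, and let $\beta\ge1$ be a parameter. Given an estimate $\widehat M>0$ of $M$, put $w_j=\widehat M4^{-j}$. Since an element has no fixed value, we let it be chosen together with a label that says what it is worth.

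\begin{definition}
A \emph{labelled set} $X$ is a set of pairs $(e,j)\in\Omega\times\{1,\dots,J\}$ in which no element appears twice. Its weight is $w(X)=\sum_{(e,j)\in X}w_j$, and $f(X)$ is the value of its set of elements. It is \emph{valid} if its set of elements is feasible and $f(Y)\ge w(Y)$ for every $Y\sse X$.
\end{definition}

Subsets of valid sets are valid. Let $X$ be valid, and let $T\sse\Omega$ contain none of its elements. We measure how well $X$ can be extended inside $T$ by
\begin{equation}\label{eq:Phi}
\Phi_j(X,T):=\max_U\sum_{(e,\ell)\in U}(1+2^{j-\ell})\,w_\ell .
\end{equation}
Here $U$ ranges over the labelled sets with elements in $T$ and labels at least $j$ such that $X\cup U$ is valid. In particular $\Phi_{J+1}=0$. The function $\Phi_j$ is non-increasing in $X$ and non-decreasing in $T$. The bonus $2^{j-\ell}$ is used only in Lemma~\ref{lem:charge}, where it pays for elements that are useful under several labels.

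Write $C^{(j)}$ for the set $C$ with every element labelled $j$. The algorithm appears in Figure~\ref{fig:main}. The function $\varphi_j$ defined there meets the conditions of Section~\ref{sec:sampler}. Each $A_j$ is valid, so the output is feasible and
\[
f(A_J)\ \ge\ w(A_J)\ =\ \sum_jw_j|C_j|\ \ge\ 0 .
\]

\begin{figure}[ht]
\hrule\medskip
\begin{algorithmic}[1]
\STATE reject the set $\Omega_0$ of elements arriving before time $1/4$
\STATE \textbf{let} $\widehat M$ be the largest value of a feasible subset of $\Omega_0$ of size at most one; stop if $\widehat M=0$
\STATE reject the set $T$ of elements arriving in $[1/4,1/2)$, and \textbf{let} $A_0\gets\emptyset$
\FOR{$j=1$ to $J$}
\STATE \textbf{let} $\varphi_j(C)=\exp\bigl(\beta\,\Phi_j(A_{j-1}\cup C^{(j)},T)/w_j\bigr)$ if $A_{j-1}\cup C^{(j)}$ is valid, and $0$ otherwise
\STATE run Online-Gibbs$(\varphi_j)$ on the interval $[\frac12+\frac{j-1}{2J},\frac12+\frac j{2J})$, ending with the pair $(S_j,C_j)$
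\STATE \textbf{let} $A_j\gets A_{j-1}\cup C_j^{(j)}$
\ENDFOR
\end{algorithmic}
\medskip\hrule
\caption{Secretary-by-Scales$(\beta)$}\label{fig:main}
\end{figure}

\subsection{The Analysis}

In the next three lemmas we condition on $\Omega_0$, and assume $\widehat M>0$. Apply Lemma~\ref{lem:sampler} to the stages in turn. The distribution of $S_j$ does not depend on the earlier choices, so the process has the following equivalent description.
\begin{quote}
Each element outside $\Omega_0$ is independently placed in $T$ with probability $\frac13$, in each one of $S_1,\dots,S_J$ with probability $\frac1{3J}$, and in none of these otherwise. Then, for $j=1,\dots,J$, the set $C_j$ is drawn from the Gibbs distribution of $\varphi_j$ on $S_j$.
\end{quote}
The arrival order no longer appears. We write $Z_j$ for the normalizing constant of stage $j$.

We first show that a stage does little damage unless it accepts many elements. Let $\Delta_j=\Phi_j(A_{j-1},T)-\Phi_j(A_j,T)$.

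\begin{lemma}\label{lem:damage}
$\E[\Delta_j]\le\frac{w_j}\beta\,(\E|C_j|\cdot\ln n+1)$.
\end{lemma}
\begin{proof}
Condition on $T$, $S_j$ and $A_{j-1}$, and let $G$ be the distribution of $C_j$. Then $\beta\Delta_j/w_j=\ln(G(\emptyset)/G(C_j))\le\ln(1/G(C_j))$. Now use Lemma~\ref{lem:entropy}.
\end{proof}

Next we show that a stage accepts many elements whenever the best extension uses many elements of its scale. Let $U_j$ attain the maximum in $\Phi_j(A_j,T)$, with ties broken by a fixed rule. Call $e$ \emph{fresh at stage $j$} if $(e,j)\in U_j$, and no $U_i$ with $i<j$ contains a pair $(e,\ell)$ with $2\ell<i+j$. Let $F_j$ be the set of these elements.

\begin{lemma}\label{lem:count}
$\E|F_j|\le2J\rme^{4\beta}\,\E|C_j|$.
\end{lemma}
\begin{proof}
Fix $e$. Consider an outcome $\omega=(T,S_1,\dots,S_j,C_1,\dots,C_j)$ of positive probability in which $e\in F_j$. Let $\omega'$ be obtained by removing $e$ from $T$ and adding it to both $S_j$ and $C_j$. We use primes for the quantities of $\omega'$, and compare the factors in the probabilities of the two outcomes.

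The placement of $e$ contributes the ratio $1/J$.

Let $i<j$. Removing $e$ from $T$ can only decrease $\varphi_i$, so $Z_i'\le Z_i$. If $U_i$ contains a pair $(e,\ell)$, then $\ell-i\ge(j-i)/2$ by freshness. This pair therefore contributes at most $2w_\ell\le2w_i2^{i-j}$ to~\eqref{eq:Phi}. The rest of $U_i$ is still an extension, and hence
\[
\varphi_i'(C_i)\ge\varphi_i(C_i)\exp(-2\beta\,2^{i-j}).
\]

For stage $j$, we have $Z_j'=\sum_{C\sse S_j}(\varphi_j'(C)+\varphi_j'(C+e))\le2Z_j$. Since $A_j\cup U_j$ is valid, the set $A_j+(e,j)$ is valid and is extended by $U_j-(e,j)$. This gives $\varphi_j'(C_j+e)\ge\varphi_j(C_j)\rme^{-2\beta}$.

Multiplying these bounds and using $\sum_{i\le j}2^{i-j}\le2$, we get $\Pr[\omega']\ge\Pr[\omega]/(2J\rme^{4\beta})$. The map $\omega\mapsto\omega'$ is injective, so $\Pr[e\in F_j]\le2J\rme^{4\beta}\Pr[e\in C_j]$. Sum over $e$.
\end{proof}

The third lemma holds in every outcome.

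\begin{lemma}\label{lem:charge}
$\Phi_1(\emptyset,T)\le\sum_j\Delta_j+3\sum_jw_j|F_j|$.
\end{lemma}
\begin{proof}
Let $u_{i,d}$ be the weight of the pairs of $U_i$ with label $i+d$. Put
\[
a=\sum_iu_{i,0},\qquad D=\sum_i\sum_{d\ge1}2^{-d}u_{i,d},\qquad F=\sum_jw_j|F_j| .
\]
Deleting the pairs with label $i$ from $U_i$ leaves a candidate for $\Phi_{i+1}(A_i,T)$. Therefore
\[
\Phi_{i+1}(A_i,T)\ \ge\ \sum_{d\ge1}(1+2^{1-d})u_{i,d}\ =\ \Phi_i(A_{i-1},T)-\Delta_i-2u_{i,0}+\sum_{d\ge1}2^{-d}u_{i,d}.
\]
Summing over $i$ and using $\Phi_{J+1}=0$ gives $\Phi_1(\emptyset,T)\le\sum_j\Delta_j+2a-D$.

Suppose $(e,j)\in U_j$ but $e$ is not fresh at stage $j$. Charge $w_j$ to a pair $(e,\ell)\in U_i$ that witnesses this. Writing $\ell=i+d$, we have $j\ge\ell+d+1$. So this pair of $U_i$ is charged at most $\sum_{j\ge\ell+d+1}w_j\le w_\ell4^{-d}/3$ in total. It follows that
\[
a-F\ \le\ \frac13\sum_i\sum_{d\ge0}4^{-d}u_{i,d}\ \le\ \frac a3+\frac D6 .
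\]
Hence $2a\le3F+D/2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $\OPT>0$. Fix a feasible element $e^*$ of value $M$, and let $\mathcal E$ be the event $e^*\in\Omega_0$. It has probability $1/4$ and implies $\widehat M=M$.

Take $O$ and $p$ from Proposition~\ref{prop:prices}. Give each $e\in O-e^*$ with $p_e>w_J$ the label $j$ for which $w_j<p_e\le w_{j-1}$. The resulting labelled set is valid. Its weight is at least $(\OPT-M-rw_J)/4\ge(\OPT-2M)/4$. Given $\mathcal E$, each of its elements lies in $T$ with probability $1/4$, so $\E[\Phi_1(\emptyset,T)\mid\mathcal E]\ge(\OPT-2M)/16$.

Put $Q=(\ln n)/\beta+6J\rme^{4\beta}$. The three lemmas, together with $\sum_jw_j\le M/3$ and $\beta\ge1$, give
\[
\frac{\OPT-2M}{16}\ \le\ Q\cdot\E[w(A_J)\mid\mathcal E]+\frac M3 .
\]
The value of the output is never negative, so $\OPT\le64Q\,\E[f(A_J)]+8M$. Running Secretary-by-Scales or Dynkin's algorithm, each with probability $1/2$, is therefore $(128Q+16\rme)$-competitive.

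Choose $\beta=\max\{1,\frac18\ln((\ln n)/J)\}$. As $J=\Theta(\log r)$, we have $\beta=\Theta(\log(2\log n/\log r))$. If $\beta=1$, then $Q=O(\log n)$. Otherwise $J\rme^{4\beta}=\rme^{-4\beta}\ln n\le(\ln n)/\beta$. In both cases $Q=O((\log n)/\beta)$. Finally, Dynkin's algorithm alone is $\rme r$-competitive, and we use whichever guarantee is better.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all $n\ge r\ge2$, there is a downward-closed constraint on $n$ elements, of rank at most $r$, on which every secretary algorithm for non-negative linear objectives has ratio $\Omega(\rho(n,r))$. This holds even if the constraint is known and the weights are drawn independently from known distributions.
\end{theorem}

\subsection{The Construction}

The parameters are integers $J,s\ge1$, $b\ge0$ and $m\ge16$, and a number of rows $R\in\{1,2^{(b+1)s}\}$. There are $J$ \emph{levels}. Level $j$ has $2^j$ \emph{blocks} of $s$ \emph{slots} each, so it has $k_j=s2^j$ slots. Let $k=\sum_jk_j$. We require
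\begin{equation}\label{eq:params}
(b+1)s\le m\qquad\text{and}\qquad16k^4\le2^m .
\end{equation}
An element is a quadruple consisting of a slot, a \emph{tag} in $\{0,1\}^m$, a \emph{row} in $\{1,\dots,R\}$, and a \emph{color} in $\{0,1\}^m$. There are at most $2^{4m}$ elements.

A \emph{configuration} $z$ chooses a row for every block and a color for every slot. Its \emph{message} $\mu_j(z)$ lists, for each level $i<j$ and each slot of that level, the first $j-i$ bits of the color of the slot. This takes at most $\sum_{d\ge1}d\,k_j2^{-d}=2k_j$ bits. Note that $\mu_j(z)$ determines $\mu_i(z)$ for all $i<j$.

Tags are computed from messages by a code. Put $K_j=\lceil8k_j/m\rceil+4$. The next lemma is a standard random coding argument, given in Appendix~\ref{app:code}. Its second part is needed only in Section~\ref{sec:gap}.

\begin{lemma}\label{lem:code}
For each level $j$, there is a function $h_j$ that assigns a tag $h_j(\mu,v)$ to each message $\mu$ and slot $v$ of that level, with the following properties.
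\begin{enumerate}
\item[(a)] Two distinct messages receive the same tag in fewer than $K_j$ slots.
\item[(b)] For every set $X$ of at most $4k^2$ slot--tag pairs, at most $4k^2$ messages $\mu$ have $(v,h_j(\mu,v))\in X$ for $K_j$ or more slots $v$.
\end{enumerate}
\end{lemma}

Let $B(z)$ contain one element for each slot $v$. If $v$ is on level $j$, this element has tag $h_j(\mu_j(z),v)$, the row that $z$ gives to the block of $v$, and the color that $z$ gives to $v$. The constraint $\I_0$ consists of all subsets of the sets $B(z)$. It has rank $k$.

Each element is independently \emph{active} with probability $q=2^{-b-m}$. An active element of level $j$ has weight $1/k_j$, and inactive elements have weight $0$. We write $x(A)$ for the weight of a set $A$. Since $s\le m$ and $\sum_j1/k_j\le1/s$, we have
\begin{equation}\label{eq:kappa}
\sum_j\frac{K_j}{k_j}\ \le\ \frac{8J}m+\frac5s\ \le\ \frac{13J}s .
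\end{equation}

\subsection{The Analysis}

\begin{lemma}\label{lem:opt}
If $R=2^{(b+1)s}$, or if $R=1$ and $b=0$, then $\E[\max_{A\in\I_0}x(A)]\ge J/2$.
\end{lemma}
\begin{proof}
Build a configuration level by level. Once the levels before $j$ are chosen, the tags of level $j$ are fixed, and they are independent of which elements of level $j$ are active. For a given slot, tag and row, some color is active with probability at least $1-\exp(-2^{-b})\ge2^{-b-1}$.

If $R=1$ and $b=0$, we thus get an active element in each slot with probability at least $1/2$. If $R=2^{(b+1)s}$, a given row has an active color in every slot of a given block with probability at least $1/R$. So each block has such a row with probability at least $1-1/\rme\ge1/2$. In both cases each level contributes at least $1/2$ in expectation.
\end{proof}

The bound on online algorithms allows the accepted set to be infeasible, since we will need this later.

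\begin{lemma}\label{lem:online}
Consider an algorithm that knows the construction, and learns whether an element is active only when it arrives. Its accepted set $A$ satisfies
\[
\E\bigl[x(A)\cdot\one[A\in\I_0]\bigr]\ \le\ \frac{15J}s+2^{3-b}.
\]
\end{lemma}
\begin{proof}
Call an element of level $j$ \emph{late} for a set $Y$ if $Y$ has at least $K_j$ elements of level $j$ and also has an element in the same block. If $A\in\I_0$, then at most $K_j+2^j$ of its elements of level $j$ were not late for the set accepted before them. By~\eqref{eq:kappa}, all such elements together weigh at most $14J/s$. It remains to bound the late ones.

\emph{Few late elements are available.} Say that two elements have the same \emph{type} if they share their slot, tag, row and first $J$ color bits. A type has $\Gamma=2^{m-J}$ elements. For $Y\in\I_0$, let $D(Y)$ be the set of elements $e\notin Y$ that are late for $Y$ and satisfy $Y+e\in\I_0$. For $Y\notin\I_0$ let $D(Y)=\emptyset$.

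Suppose $D(Y)\ne\emptyset$, and let $j^*$ be the largest level $j$ on which $Y$ has at least $K_j$ elements. These lie in distinct slots. By Lemma~\ref{lem:code}(a), all configurations $z$ with $Y\sse B(z)$ have the same message $\mu_{j^*}(z)$. An element of $D(Y)$ lies on some level $j\le j^*$. Given its slot, this message determines its tag and its first $j^*-j$ color bits. Its row is determined too, since $Y$ meets its block. So $D(Y)$ meets at most $k_j2^{J-(j^*-j)}$ types of level $j$. As $\Gamma q=2^{-b-J}$,
\begin{equation}\label{eq:rate}
\sum_{\text{types meeting }D(Y)}\frac{\Gamma q}{k_{\mathrm{level}}}\ \le\ \sum_{j\le j^*}2^{-b-(j^*-j)}\ \le\ 2^{1-b}.
\end{equation}

\emph{They arrive evenly.} Split $[0,1]$ into $W=k+1$ equal windows. Call the arrival times \emph{even} if each type has at most $2\Gamma/W$ elements in each window. By~\eqref{eq:params}, both $2^J$ and $W$ are at most $2^{m/4}$. Hence $\Gamma/W\ge2^{m/2}$, and there are at most $2^{3m}$ pairs of a type and a window. By the Chernoff bound, the times fail to be even with probability at most $2^{3m}\exp(-2^{m/2}/3)\le2^{-m}$. Every set in $\I_0$ weighs at most $J$, so this event contributes at most $J2^{-m}\le J/s$.

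Now fix even arrival times, and let $A_e$ be the set accepted before $e$ arrives. Whether $e$ is active is independent of $A_e$. So the expected weight of the elements with $e\in D(A_e)$ is
\[
\E\Bigl[\sum_e\one[e\in D(A_e)]\cdot\frac q{k_{\mathrm{level}(e)}}\Bigr].
\]
In any run, the accepted set takes at most $k+1$ values in $\I_0$, on consecutive time intervals. By~\eqref{eq:rate}, an interval that meets $u$ windows contributes at most $2^{1-b}\cdot2u/W$ to the sum. The numbers $u$ add up to at most $W+k\le2W$. The sum is therefore at most $2^{3-b}$ in every run, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\rho(n,r)$ exceeds a large constant. Appendix~\ref{app:params} chooses parameters that satisfy~\eqref{eq:params} and
\[
s=\Omega(\rho(n,r)),\qquad2^{-b}\le J/s,\qquad k\le r,\qquad2^{4m}\le n .
\]
Take $R=2^{(b+1)s}$, and add loops to reach $n$ elements. The expected optimum is at least $J/2$ by Lemma~\ref{lem:opt}. Every algorithm gets at most $23J/s$ in expectation by Lemma~\ref{lem:online}. So every algorithm has ratio at least $s/46$ on some weight vector.
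\end{proof}

When negative values are allowed, the constraint can be moved into the objective.

\begin{corollary}\label{cor:profit}
Consider objectives of the form $g-c$, where $g$ is monotone submodular and $c$ is a known non-negative additive cost. Under the constraint $|A|\le r$, the optimal competitive ratio is $\Theta(\rho(n,r))$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, take the instance above, and let $\nu(A)$ be the number of subsets of $A$ that are not in $\I_0$. This is a sum of functions of the form $\one[Y\sse A]$, so it is supermodular. Hence $f(A)=x(A)-n\,\nu(A)$ is submodular. It equals $x(A)$ on $\I_0$ and is at most $0$ elsewhere, so Lemmas~\ref{lem:opt} and~\ref{lem:online} apply as before. With $c(A)=n2^n|A|$, the function $g=f+c$ is monotone and submodular.
\end{proof}

\section{Submodular Objectives Can Be Harder than Linear Ones}\label{sec:gap}

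\begin{theorem}\label{thm:gap}
For every sufficiently large $n$, there is a downward-closed constraint $\I$ on $n$ elements, known to the algorithm, with the following properties.
\begin{enumerate}
\item[(a)] Every secretary algorithm for weighted coverage objectives on $\I$ has ratio $\Omega(\log n)$.
\item[(b)] There is a $700$-competitive secretary algorithm for non-negative linear objectives on $\I$.
\end{enumerate}
\end{theorem}

Use the construction of Section~\ref{sec:lower} with $J=s=\lfloor(\log n)/100\rfloor$, $m=\lfloor(\log n)/4\rfloor$, $b=0$ and $R=1$, padded with loops. For large $n$, condition~\eqref{eq:params} holds and $m\le50s$. Let $\cH$ be the partition matroid that allows at most $K_j+m$ elements from each level $j$. A set is feasible in $\I$ if it belongs to $\I_0$, or belongs to $\cH$, or has all of its elements in a single slot.

\subsection{Coverage Objectives}

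\begin{proof}[Proof of Theorem~\ref{thm:gap}(a)]
Activate elements as before. Give each slot of level $j$ weight $1/k_j$, and let $f(A)$ be the total weight of the slots in which $A$ has an active element. This is a weighted coverage function. It is at most $x$ everywhere and equals $x$ on $\I_0$. Queries on arrived elements reveal only which of them are active.

By Lemma~\ref{lem:opt}, the expected optimum is at least $J/2$. A set inside one slot has value at most $1$. By~\eqref{eq:kappa}, a set in $\cH$ has value at most $13+m/s\le63$. By Lemma~\ref{lem:online}, outputs in $\I_0$ contribute at most $23$ in expectation. So every algorithm gets expected value at most $87$.
\end{proof}

\subsection{Linear Objectives}

Let $y$ be any non-negative weight vector, with optimum $\OPT>0$. We use two kinds of partition matroids whose independent sets are all feasible.

The first kind is the free matroid on the elements of one slot. The second kind, $\cM_{j,\mu}$, is defined for a level $j$ and a message $\mu$ of that level. Its elements are those on levels $i\le j$ whose tag is the one determined by $\mu$, and whose first $j-i$ color bits are those listed in $\mu$. It allows one element per slot. Any independent set of $\cM_{j,\mu}$ lies in $B(z)$ for some $z$ with $\mu_j(z)=\mu$, and so it is feasible.

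The algorithm is as follows.
\begin{quote}
With probability $1/2$, run the matroid secretary algorithm on $\cH$. Otherwise, reject the set $S$ of elements arriving before time $1/2$, and find a feasible set $I\sse S$ of maximum weight. If $I$ lies in one slot, let $\cM$ be the free matroid on that slot. If not, but $I\sse B(z)$ for some $z$, let $I'$ consist of the elements of $I$ of weight at least $y(I)/(2k)$. Let $j$ be the largest level on which $I'$ has at least $K_j$ elements, and put $\cM=\cM_{j,\mu_j(z)}$. If a matroid $\cM$ has been chosen, run the matroid secretary algorithm on its restriction to the remaining elements.
\end{quote}
There are exponentially many matroids $\cM_{j,\mu}$. The next lemma shows that only polynomially many matter. Let $H$ be the largest weight of a set in $\cH$.

\begin{lemma}\label{lem:list}
Suppose $H\le\OPT/128$. There is a list $\cL$ of at most $5k^3$ matroids, depending only on $y$, with the following property. Whenever $y(I)\ge\OPT/2$, the algorithm chooses some $\cM\in\cL$, and $S$ contains an independent set of $\cM$ of weight at least $\OPT/4-H$.
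\end{lemma}
\begin{proof}
Let $X_j$ be the set of slot--tag pairs of the elements of level $j$ that weigh at least $\OPT/(4k)$. The elements of one slot form a feasible set, so at most $4k$ of them weigh this much. Hence $|X_j|\le4k^2$. Let $\cL$ contain the $k$ free matroids, and every $\cM_{j,\mu}$ for which $(v,h_j(\mu,v))\in X_j$ holds in at least $K_j$ slots $v$. By Lemma~\ref{lem:code}(b), $|\cL|\le k+4Jk^2\le5k^3$.

Suppose $y(I)\ge\OPT/2$. Then $I\notin\cH$. The claim is clear if $I$ lies in one slot, so assume $I\sse B(z)$. As $|I|\le k$, we have $y(I')\ge y(I)/2\ge\OPT/4>H$. Thus $I'\notin\cH$, and the level $j$ exists. Every element of $I'$ weighs at least $\OPT/(4k)$, so $\cM\in\cL$. The part of $I'$ on levels after $j$ belongs to $\cH$, and the rest is independent in $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(b)]
If $H>\OPT/128$, the first branch gets at least $\OPT/(256\rme)\ge\OPT/700$. So assume $H\le\OPT/128$.

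Set aside the $m$ heaviest elements that are not loops. They form a set in $\cH$, so they weigh at most $H$ together, and every other non-loop weighs at most $H/m$. For $\cM\in\cL$ and $Y\sse\Omega$, let $V_\cM(Y)$ be the largest weight of an independent subset of $Y$ that avoids the elements set aside.

Each $\cM\in\cL$ allows one element from each of its parts; the parts of a free matroid are singletons. So $V_\cM(S)-V_\cM(\Omega\setminus S)$ is a sum of independent symmetric terms, one per part. The term of part $i$ is bounded in absolute value by the largest remaining weight $a_i$ in that part. We have $a_i\le H/m$ and $\sum_ia_i\le\OPT$. Hoeffding's inequality gives
\[
\Pr\Bigl[V_\cM(S)-V_\cM(\Omega\setminus S)\ge\frac\OPT8\Bigr]\ \le\ \exp\Bigl(-\frac{m\,\OPT}{128H}\Bigr)\ \le\ \rme^{-m}.
\]
By~\eqref{eq:params}, $|\cL|\,\rme^{-m}\le1/4$. By the symmetry between $S$ and its complement, $y(I)\ge\OPT/2$ with probability at least $1/2$. So with probability at least $1/4$, Lemma~\ref{lem:list} applies and no matroid in $\cL$ has such a deviation. In that case the chosen matroid satisfies
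\[
V_\cM(\Omega\setminus S)\ \ge\ \frac\OPT4-2H-\frac\OPT8\ \ge\ \frac{7\,\OPT}{64}.
\]
Given $S$, the remaining elements arrive in uniformly random order. The expected value of the algorithm is therefore at least $\frac12\cdot\frac14\cdot\frac7{64\rme}\,\OPT\ge\OPT/700$.
\end{proof}

By Theorem~\ref{thm:upper}, every constraint admits ratio $O(\log n)$ for all submodular objectives. So the largest possible quotient between the optimal submodular ratio and the optimal linear ratio of one constraint is $\Theta(\log n)$.

\appendix

\section{Proof of the Coding Lemma}\label{app:code}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Choose all tags $h_j(\mu,v)$ independently and uniformly. Put $K=K_j$ and $N=4k^2$. There are at most $2^{2k_j}$ messages. We have $mK\ge8k_j+4m$, and~\eqref{eq:params} gives $k_j\le2^{m/4}$ and $N\le2^{m/2}$.

A union bound over pairs of messages and sets of $K$ slots shows that (a) fails with probability at most
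\[
2^{4k_j}\,k_j^K\,2^{-mK}\ \le\ 2^{4k_j-3mK/4}\ <\ \tfrac12 .
\]

For (b), fix $X$. A given message meets $X$ in $K$ or more slots with probability at most $N^K2^{-mK}\le2^{-mK/2}\le2^{-4k_j-2m}$. These events are independent for distinct messages. There are at most $(k_j2^m+1)^N\le2^{2mN}$ choices of $X$. A union bound over $X$ and over sets of $N+1$ messages shows that (b) fails with probability at most
\[
2^{2mN}\bigl(2^{2k_j}\cdot2^{-4k_j-2m}\bigr)^{N+1}\ \le\ 2^{-2m}\ <\ \tfrac12 .
\]
So some choice satisfies both properties.
\end{proof}

\section{Parameters for the Lower Bound}\label{app:params}

Write $L=\log n$, $\lambda=\log(2L/\log r)\ge1$ and $\rho=\rho(n,r)=\min\{r,L/\lambda\}$. Let $c>0$ be a sufficiently small absolute constant. We may assume $\rho\ge2/c$, so that both $r$ and $n$ are large. Put
\[
m=\lfloor L/4\rfloor,\qquad s=\lfloor c\rho\rfloor,\qquad
J=\begin{cases}1&\text{if }r<L^2,\\ \lceil(\log r)/100\rceil&\text{if }r\ge L^2,\end{cases}
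\qquad b=\max\{0,\lceil\log(s/J)\rceil\}.
\]
Then $s\ge c\rho/2$, $2^{-b}\le J/s$ and $2^{4m}\le n$. Also $s\le L$.

If $r<L^2$, then $k=2s\le r$. Moreover $\lambda\ge\log(L/\log L)\ge\frac12\log L$ and $b\le1+\log L$, so $b+1=O(\lambda)$.

If $r\ge L^2$, then $k<s2^{J+1}\le4Lr^{1/100}\le r$. Moreover $s/J\le100L/\log r$, so again $b+1=O(\lambda)$.

In both cases $(b+1)s=O(\lambda)\cdot cL/\lambda$, with an implied constant that does not depend on $c$. This is at most $m$ when $c$ is small. Finally, $k\le4Ln^{1/100}$ in both cases, so $16k^4\le2^m$ for large $n$. This verifies~\eqref{eq:params}.

\end{document}
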